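\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,mathpazo}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\vp}{\varphi}
\newcommand{\Abar}{\overline{A}}
\newcommand{\ebar}{\overline{e}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\CM}{\mathbf{CM}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

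\begin{document}
\title[A short proof of McKay for reflections]{A short proof of the McKay correspondence for reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group generated by reflections of order two, acting on a polynomial ring $S$ with Jacobian $J$ and discriminant $\Delta=J^2$. Buchweitz, Faber and Ingalls proved that a quotient of the skew group ring $S*G$ is the endomorphism ring of $S/(J)$ over $S^G/(\Delta)$, and that it is a noncommutative resolution of the discriminant. We give an elementary proof. It rests on the fact that $S*G$ consists of those $S^G$-linear operators on $S$ that preserve the ideal $(J)$. The isomorphism, the global dimension and the McKay correspondence all follow from this description. The argument also identifies the quotient when $G$ contains pseudo-reflections of higher order.
\end{abstract}
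\maketitle

\section{Introduction}

The algebraic form of the McKay correspondence goes back to Maurice Auslander \cite{Aus}. If a finite group $G\leqslant\GL(n,\CC)$ without pseudo-reflections acts on $S=\CC[x_1,\ldots,x_n]$ with invariant ring $R=S^G$, then the skew group ring $A=S*G$ is all of $\End_R(S)$. As a result, the irreducible representations of $G$ label the indecomposable $R$-summands of $S$.

Suppose instead that $G$ is a \emph{true reflection group}, one generated by reflections of order two. Now $S$ is free over $R$, and $A$ is a proper subring of $\End_R(S)$. Ragnar-Olaf Buchweitz, Eleonore Faber and Colin Ingalls discovered that the correspondence reappears on the branch locus. Write $J\in S$ for the Jacobian, which is an equation of the reflection arrangement, and $\Delta=J^2\in R$ for the discriminant. Their main theorem \cite[Thm.~D]{BFI} reads as follows.

\begin{thma}[= Thm.~\ref{Thm:main}, Cor.~\ref{Cor:NCR} and Cor.~\ref{Cor:McKay}]
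Let $G\neq 1$ be a true reflection group and $e_\chi\in A$ the idempotent of a linear character, for instance the trivial one. Then
\[
A/Ae_\chi A\;\cong\;\End_{R/(\Delta)}(S/(J))\,.
\]
This algebra is a noncommutative resolution of $R/(\Delta)$. Its global dimension is $n$ if $G\not\cong\mu_2$, and $n-1$ if $G\cong\mu_2$. Up to isomorphism and degree shift, its indecomposable graded projective modules are in bijection with the nontrivial irreducible representations of $G$, and with the indecomposable graded $R/(\Delta)$-summands of $S/(J)$.
\end{thma}

The proof in \cite{BFI}, surveyed in \cite{BFI2}, is the only one we know of. It has two strands. For the isomorphism, Auslander's theorem for $\Gamma=G\cap\SL(n,\CC)$ is extended to the noncommutative base ring $B=S^\Gamma*\mu_2$. The result is then carried to $R/(\Delta)$ by a recollement that encodes the theorems of Eisenbud \cite{Eis} and Kn\"orrer \cite{Kno} on matrix factorizations. For the global dimension, $S\otimes_RS$ is shown to be a reduced complete intersection and is identified with the ideal $Ae_\chi A$. Later work treats the groups $G(m,p,2)$ \cite{May} and makes the summands explicit for symmetric groups \cite{FIMT}.

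We replace both strands by one calculation with operators on $S$. Let $\ebar$ be the idempotent of the determinant character.

\begin{thmb}[= Prop.~\ref{Prop:A} and Prop.~\ref{Prop:I}]
For a true reflection group one has, inside $\End_R(S)$,
\[
A=\{\vp\mid \vp(JS)\subseteq JS\}\qquad\text{and}\qquad A\ebar A=\{\vp\mid \vp(S)\subseteq JS\}\,.
\]
\end{thmb}

Since $S$ is free over $R$, the first set modulo the second is $\End_R(S/(J))$, and the second is a direct sum of copies of the projective module $JS\cong A\ebar$. This gives the isomorphism and the finite global dimension together. The second equality follows in a few lines from the first. The first is proved by conjugating with $J$ and running the induction familiar from Dedekind's lemma on independence of characters. From invariant theory we need only Chevalley's theorem and the fact that $J$ generates the anti-invariants. In particular, we assume neither Auslander's theorem nor any result of \cite{BFI}.

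Theorem~B has antecedents. For Weyl groups, Bertram Kostant and Shrawan Kumar \cite{KK} described $A$ as the intersection of the nil Hecke ring with its image under an anti-involution. This is recalled for symmetric groups in \cite[\S4.4]{BFI2}, and our first equality is another form of it. The second is, for Weyl groups, a form of a duality due to Michel Demazure \cite{Dem}; see Remark~\ref{Rmk:KK} for both comparisons. The idea of exploiting the absence of pseudo-reflections in $\Gamma$ comes from \cite{BFI}, and the standard homological steps in the two corollaries run as they do there. Our contribution is the direct proof of Theorem~B and the observation that it implies Theorem~A.

Section~\ref{Sec:Basics} fixes notation, and Section~\ref{Sec:Main} contains the whole proof of Theorem~A. Section~\ref{Sec:Compl} is not needed for that proof. There we read off the auxiliary assertions about $B$ that are included in \cite[Thm.~4.17]{BFI}, and we extend the isomorphism to all pseudo-reflection groups.

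\section{Dramatis Personae}\label{Sec:Basics}

\begin{center}
\begin{tabular}{p{0.29\textwidth}p{0.62\textwidth}}
$K$\dotfill & an algebraically closed field\\
$V$\dotfill & a $K$-vector space of dimension $n$\\
$G\leqslant\GL(V)$\dotfill & a nontrivial finite group with $|G|$ invertible in $K$\\
$S=\Sym_KV$\dotfill & the polynomial ring, graded with $V$ in degree one\\
$R=S^G$\dotfill & the ring of invariants\\
$Q$, $F$\dotfill & the fraction fields of $S$ and $R$\\
$A=S*G$\dotfill & the skew group ring, graded with $KG$ in degree zero\\
$E=\End_R(S)$\dotfill & the ring of all $R$-linear operators on $S$
\end{tabular}
\end{center}

\subsection{Conventions}
Modules are left modules unless we say otherwise, and CM means maximal Cohen--Macaulay. A \emph{noncommutative resolution} of a commutative noetherian ring $C$ is an algebra $\End_C(M)$ of finite global dimension, with $M$ a finitely generated faithful $C$-module. Such an algebra is noetherian on both sides, so its left and right global dimensions agree.

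\subsection{Skew group rings as rings of operators}\label{Sub:skew}
The ring $Q*G=\bigoplus_{g\in G}Q\delta_g$ has multiplication given by $\delta_g\delta_h=\delta_{gh}$ and $\delta_ga=g(a)\delta_g$. It contains $A=\bigoplus_gS\delta_g$, and it acts on $Q$ by $(a\delta_g)(x)=a\,g(x)$.

Every nonzero $s\in S$ divides $\prod_gg(s)\in R$. Hence $Q=F\otimes_RS$ and $Q^G=F$, so that $Q/F$ is Galois with group $G$. The map $Q*G\to\End_F(Q)$ is injective by Dedekind's lemma, and bijective because both sides have dimension $|G|^2$ over $F$. As an $R$-linear operator on $S$ extends uniquely to an $F$-linear operator on $Q$, we may write
\[
A\;\subseteq\;E=\{\vp\in Q*G\mid\vp(S)\subseteq S\}\,.
\]
For $a\in Q$, the symbol $\vp a$ denotes a product of operators, and $\vp(a)$ denotes a value.

For a linear character $\chi$ put $e_\chi=\frac1{|G|}\sum_g\chi(g)^{-1}\delta_g$, and set
\[
e=e_{\mathrm{triv}}\,,\qquad \ebar=e_{\det^{-1}}\,,\qquad \Abar=A/A\ebar A\,.
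\]
The graded $R$-algebra automorphism $s\delta_g\mapsto\chi(g)\det(g)s\delta_g$ of $A$ sends $e_\chi$ to $\ebar$. Thus $A/Ae_\chi A\cong\Abar$ for every $\chi$, and it is enough to study $\Abar$.

\subsection{Reflection groups}
A \emph{pseudo-reflection} is an element $g\in G$ for which $g-1$ has rank one. It is a \emph{true reflection} if it has order two. We use two classical facts, both proved in \cite[Ch.~V, \S5]{Bou}; see also \cite{Che,Sta}.

\begin{theorem}\label{Thm:classical}
Let $G$ be generated by pseudo-reflections.
\begin{enumerate}[\rm(a)]
\item The ring $R$ is a polynomial ring in homogeneous elements $f_1,\ldots,f_n$, and $S$ is a free $R$-module of rank $|G|$.
\item The Jacobian $J=\det(\partial f_i/\partial x_j)$, taken in a basis $x_1,\ldots,x_n$ of $V$, is nonzero, and
\[
\{s\in S\mid g(s)=\det(g)^{-1}s\text{ for all }g\in G\}=JR\,.
\]
\end{enumerate}
\end{theorem}

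Part (b) says that the operator $\ebar$ is a projection of $S$ onto $JR$. If $G$ is generated by true reflections, then $2$ is invertible in $K$ and $\det G=\{\pm1\}$, so $\Delta=J^2$ lies in $R$.

\section{The noncommutative resolution of the discriminant}\label{Sec:Main}

\subsection{Operators that preserve the arrangement}
We begin with a lemma valid for any $G$. It is, in essence, Auslander's theorem for $G\cap\SL(V)$, and its proof is modelled on that of Dedekind's lemma.

\begin{lemma}\label{Lem:poles}
Let $X\subseteq G$ be a subset on which $\det$ is constant. If $\vp=\sum_{g\in X}a_g\delta_g$, with $a_g\in Q$, lies in $E$, then every $a_g$ lies in $S$.
\end{lemma}

\begin{proof}
We use induction on $|X|$. If $X=\{g\}$, then $a_g=\vp(1)\in S$. Otherwise, given $g\in X$, choose $h\neq g$ in $X$. For each $v\in V$ the operator
\[
\vp\,v-h(v)\,\vp=\sum_{k\in X\setminus\{h\}}a_k\bigl(k(v)-h(v)\bigr)\delta_k
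\]
lies in $E$, so $a_g\cdot(g-h)(v)\in S$ by induction.

The linear map $g-h$ on $V$ has rank at least two. If not, $h^{-1}g$ would fix a hyperplane pointwise and have determinant $1$, and being diagonalizable it would be the identity. So there are linearly independent $x,y\in V$ with $a_gx,\,a_gy\in S$. The denominator of $a_g$ in lowest terms divides both $x$ and $y$, and is therefore constant.
\end{proof}

For the rest of this section $G$ is a true reflection group.

\begin{proposition}\label{Prop:A}
One has $A=\{\vp\in E\mid\vp(JS)\subseteq JS\}$.
\end{proposition}

\begin{proof}
Since $g(J)=\det(g)J$, the ring $A$ preserves $JS$. Conversely, suppose that $\vp\in E$ preserves $JS$, that is, $J^{-1}\vp J\in E$. Write $\vp=\vp_++\vp_-$ in $Q*G$, where $\vp_\pm$ collects the terms $a_g\delta_g$ with $\det g=\pm1$. From $J^{-1}\delta_gJ=\det(g)\delta_g$ we get
\[
\vp_\pm=\tfrac12\bigl(\vp\pm J^{-1}\vp J\bigr)\in E\,.
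\]
By Lemma~\ref{Lem:poles}, both $\vp_+$ and $\vp_-$ belong to $A$.
\end{proof}

\begin{proposition}\label{Prop:I}
One has $A\ebar A=\Hom_R(S,JS)$. As a left $A$-module this ideal is isomorphic to $(A\ebar)^{|G|}$, and so it is projective.
\end{proposition}

\begin{proof}
Put $I=\Hom_R(S,JS)$. Proposition~\ref{Prop:A} shows that $I\subseteq A$. Hence $I$ is the annihilator of the $A$-module $S/JS$, a two-sided ideal. It contains $\ebar$, because $\ebar(S)=JR$.

Conversely, let $(b_i)$ be an $R$-basis of $S$, so that $JS=\bigoplus_ib_iJR$. Any $\vp\in I$ can then be written as $\sum_ib_i\vp_i$ with $\vp_i\in\Hom_R(S,JR)\subseteq I\subseteq A$. As $\ebar$ is the identity on $JR$, we find $\vp=\sum_ib_i\,\ebar\,\vp_i\in A\ebar A$.

Finally, evaluation at the $b_i$ is an $A$-linear isomorphism $I\to(JS)^{|G|}$, and evaluation at $J$ is an $A$-linear isomorphism $A\ebar=S\ebar\to JS$.
\end{proof}

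\subsection{The main theorem}

\begin{theorem}\label{Thm:main}
Let $G$ be a true reflection group. The action of $A$ on $S/(J)$ induces an isomorphism of graded $R$-algebras
\[
\Abar\xrightarrow{\ \cong\ }\End_{R/(\Delta)}(S/(J))\,.
\]
Consequently $A/Ae_\chi A\cong\End_{R/(\Delta)}(S/(J))$ for every linear character $\chi$.
\end{theorem}

\begin{proof}
Since $S$ is free over $R$, an $R$-linear endomorphism of $S/(J)$ lifts to an element of $E$. The lift preserves $JS$, so it lies in $A$ by Proposition~\ref{Prop:A}. Thus the graded homomorphism $A\to\End_R(S/(J))=\End_{R/(\Delta)}(S/(J))$ is surjective. Its kernel is $A\ebar A$ by Proposition~\ref{Prop:I}. The last assertion follows from Section~\ref{Sub:skew}.
\end{proof}

\begin{corollary}\label{Cor:NCR}
The $R/(\Delta)$-module $S/(J)$ is faithful and CM, and $\Abar$ is a noncommutative resolution of $R/(\Delta)$. If $G\not\cong\mu_2$, then $\gldim\Abar=n$. If $G\cong\mu_2$, then $\Abar\cong R/(\Delta)$ is a polynomial ring in $n-1$ variables.
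\end{corollary}

\begin{proof}
If $Js\in R$ with $s\in S$, then $s\in JR$ by Theorem~\ref{Thm:classical}(b). Hence $R\cap JS=\Delta R$, and $S/(J)$ is faithful. It has the free $R$-resolution $0\to S\xrightarrow{J}S$, so it is CM by the Auslander--Buchsbaum formula.

We now apply the usual argument for projective idempotent ideals, cf.~\cite{APT}. Let $L,N$ be $\Abar$-modules. By Proposition~\ref{Prop:I}, the complex $0\to A\ebar A\to A$ is a projective $A$-resolution of $\Abar$, and $\Hom_A(A\ebar A,N)\cong(\ebar N)^{|G|}=0$. Thus $\Ext^i_A(\Abar,N)=0$ for $i>0$, and a free $\Abar$-resolution of $L$ computes $\Ext_A^i(L,N)$. This gives the first isomorphism in
\[
\Ext^i_{\Abar}(L,N)\cong\Ext^i_A(L,N)\cong\Ext^i_S(L,N)^G\,.
\]
The second holds because $A$ is free over $S$, $\Hom_A=(\Hom_S)^G$, and $(-)^G$ is exact. Hilbert's syzygy theorem now yields $\gldim\Abar\leq n$.

Suppose $|G|>2$. The squares of the dimensions of the irreducible representations sum to $|G|$, so there is an irreducible $W$ other than $\mathrm{triv}$ and $\det$. Then $\ebar$ kills both $W$ and $W'=\Lambda^nV\otimes W$, and these become $\Abar$-modules with $V$ acting as zero. The Koszul complex $S\otimes\Lambda^\bullet V\otimes W$, with diagonal $G$-action, is a projective $A$-resolution of $W$, and $\Hom_A(-,W')$ kills its differentials. Therefore
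\[
\Ext^n_{\Abar}(W,W')\cong\Ext^n_A(W,W')\cong\Hom_{KG}(W',W')\neq0\,.
\]

If $|G|=2$, choose coordinates in which $G$ is generated by $\diag(-1,1,\ldots,1)$. Then $S/(J)=R/(\Delta)=K[x_2,\ldots,x_n]$, and Theorem~\ref{Thm:main} gives the claim.
\end{proof}

Let $V_0=\mathrm{triv},V_1,\ldots,V_r$ be the irreducible representations of $G$, and put
\[
V_i'=V_i\otimes\det\,,\qquad P_i=\Abar\otimes_{KG}V_i'\,,\qquad M_i=\Hom_{KG}(V_i',S/(J))\,.
\]
The twist by $\det$ reflects our choice of idempotent: under $\Abar\cong A/AeA$, the module $P_i$ becomes $(A/AeA)\otimes_{KG}V_i$.

\begin{corollary}[McKay correspondence]\label{Cor:McKay}
The assignments $V_i\mapsto P_i$ and $V_i\mapsto M_i$, for $1\leq i\leq r$, are bijections from the nontrivial irreducible representations of $G$ to, respectively,
\begin{enumerate}[\rm(a)]
\item the indecomposable finitely generated graded projective $\Abar$-modules,
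\item the indecomposable graded $R/(\Delta)$-direct summands of $S/(J)$,
\end{enumerate}
both taken up to isomorphism and degree shift. Moreover, $S/(J)\cong\bigoplus_{i=1}^rM_i^{\dim V_i}$.
\end{corollary}

\begin{proof}
The algebra $\Abar$ is nonnegatively graded, and $\Abar_0=KG/K\ebar$ is semisimple with simple modules $V_1',\ldots,V_r'$. By the graded Nakayama lemma, $P\mapsto P/\Abar_{>0}P$ and $U\mapsto\Abar\otimes_{\Abar_0}U$ are inverse bijections between isomorphism classes of finitely generated graded projective $\Abar$-modules and of finite dimensional graded $\Abar_0$-modules. They respect direct sums and shifts, which proves (a).

Put $M=S/(J)$. By Theorem~\ref{Thm:main}, the functor $\Hom_R(-,M)$ is a duality from the graded summands of finite sums of shifts of $M$ to the finitely generated graded projective $\Abar$-modules. Choose idempotents $\epsilon_i\in KG$ with $KG\epsilon_i\cong V_i'$. Then $M_i\cong\epsilon_iM$ is a summand of $M$, and the duality sends it to $\Abar\epsilon_i\cong P_i$. So (b) follows from (a). The last formula is the isotypical decomposition of $M$, in which $M_0\cong\ebar M=0$.
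\end{proof}

This completes the proof of Theorem~A.

\begin{remark}\label{Rmk:KK}
Proposition~\ref{Prop:I} says that $A\ebar A=JE$. Equivalently, $E=S\partial S$ for the operator $\partial=J^{-1}\ebar\colon S\to R$. This expresses that the pairing $(s,t)\mapsto\partial(st)$ is perfect, as is known for Weyl groups from \cite{Dem}. Further, the anti-involution $\tau(a\delta_g)=\delta_{g^{-1}}a$ of $Q*G$ preserves $A\ebar A$, so $\tau(E)=JEJ^{-1}$. Proposition~\ref{Prop:A} then takes the form $A=E\cap\tau(E)$ of \cite{KK}.
\end{remark}

\section{Complements}\label{Sec:Compl}

\subsection{Reformulation in terms of matrix factorizations}
Let $G$ be a true reflection group. The statement of \cite[Thm.~4.17]{BFI} also records the intermediate steps of the original proof. We check that these are translations of the results above.

Let $\Gamma=G\cap\SL(V)$, fix a reflection $\sigma\in G$, and put
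\[
B=S^\Gamma*\langle\sigma\rangle\subseteq A\,,\qquad e_\pm=\tfrac12(1\pm\delta_\sigma)\,,\qquad e_\Gamma=\tfrac1{|\Gamma|}\textstyle\sum_{\gamma\in\Gamma}\delta_\gamma=e+\ebar\,.
\]
The idempotent $e_\Gamma$ commutes with $B$, and right multiplication by it is an isomorphism $S*\langle\sigma\rangle\cong Ae_\Gamma$ of right $B$-modules. Splitting $S^\Gamma$ into $\sigma$-eigenspaces gives $S^\Gamma=R\oplus JR$. Since $Je_\pm=e_\mp J$, it follows that $B/Be_-B\cong R/(\Delta)$. Let $\CM(B)$ be the category of right $B$-modules that are finitely generated projective over $R$, and let $i^*=-\otimes_BB/Be_-B$.

\begin{corollary}
With this notation:
\begin{enumerate}[\rm(a)]
\item $i^*$ induces an equivalence $\CM(B)/\langle e_-B\rangle\simeq\CM(R/(\Delta))$;
\item $A\cong\End_B(Ae_\Gamma)$;
\item $\Abar\cong\End_{R/(\Delta)}(i^*(Ae_\Gamma))$;
\item $i^*(Ae_\Gamma)\cong S/(J)$.
\end{enumerate}
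\end{corollary}

\begin{proof}
A right $B$-module $N$ amounts to two $R$-modules $N_\pm=Ne_\pm$ with maps $J\colon N_\pm\to N_\mp$ whose composites are multiplication by $\Delta$. For $N\in\CM(B)$ these maps are injective. So $N\mapsto(N_-J\subseteq N_+)$ identifies $\CM(B)$ with the category of pairs $(P'\subseteq P)$ of finitely generated projective $R$-modules such that $\Delta P\subseteq P'$. A morphism to $(L'\subseteq L)$ is an $R$-linear map $P\to L$ that takes $P'$ into $L'$. In these terms $i^*N=P/P'$, and $e_-B$ is the pair $(R\subseteq R)$.

For $N=Ae_\Gamma$ we have $N_+=Se$ and $N_-=S\ebar$. As $\ebar J=Je$, the associated pair is $(JS\subseteq S)$. This proves (d), and turns (b) and (c) into Proposition~\ref{Prop:A} and Theorem~\ref{Thm:main}.

Part (a) is Eisenbud's theorem \cite{Eis}, whose proof we recall. A finitely generated $R/(\Delta)$-module is CM exactly when its projective dimension over $R$ is at most one, that is, when it has the form $P/P'$. Every map $P/P'\to L/L'$ lifts, because $P$ is projective. A morphism that induces zero takes $P$ into $L'$, so it factors through $(L'\subseteq L')$, which is a summand of a finite sum of copies of $e_-B$. Conversely, $i^*(e_-B)=0$.
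\end{proof}

\subsection{Coda: Pseudo-reflections of higher order}
Let $K=\CC$, and let $G$ be generated by pseudo-reflections of arbitrary order. The pointwise stabilizer of a mirror $H$ is cyclic. Write $\rho_H$ for its order, and let $L_H\in V$ span the line on which it acts nontrivially. We recall from \cite[Ch.~6]{OT} that $J$ is a scalar multiple of $\prod_HL_H^{\rho_H-1}$, that $z=\prod_HL_H$ satisfies $g(z)=\det(g)z$, and that the discriminant is $\Delta=zJ\in R$.

If some $\rho_H\geq3$, then $\Abar$ is not the endomorphism ring of any $R/(\Delta)$-module \cite[Cor.~3.23]{BFI}. It is, however, the endomorphism ring of a filtered one.

\begin{theorem}\label{Thm:pseudo}
The action of $A$ on $M=S/(J)$ identifies $\Abar$ with the ring of those $R/(\Delta)$-linear endomorphisms that preserve the filtration $M\supseteq zM\supseteq z^2M\supseteq\cdots$.
\end{theorem}

\begin{proof}
The ring $A$ preserves the ideals $(z^k,J)$ for all $k\geq0$. We claim that, conversely, any $\vp\in E$ preserving them lies in $A$.

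Let $\fp$ be a height one prime of $R$. The primes of $S$ over $\fp$ form one $G$-orbit, so those $L_H$ that are not units in $S_\fp$ share one value $\rho_H=\rho$; put $\rho=1$ if there are none. Then $JS_\fp=z^{\rho-1}S_\fp$ and $\Delta S_\fp=z^\rho S_\fp$. Hence $\vp$ preserves $z^kS_\fp$ for $0\leq k<\rho$, and then for all $k\geq 0$, as it commutes with $\Delta$. The free $R$-module $z^kS$ is the intersection of its localizations at these primes, so $\vp$ preserves it too. Thus
\[
z^{-k}\vp z^k=\sum_{\zeta\in\det G}\zeta^k\vp_\zeta\in E\qquad\text{for all }k\geq0\,,
\]
where $\vp_\zeta$ collects the terms of $\vp$ with $\det g=\zeta$. Inverting a Vandermonde matrix gives $\vp_\zeta\in E$, and Lemma~\ref{Lem:poles} proves the claim.

The claim implies $\Hom_R(S,JS)\subseteq A$, so the proof of Proposition~\ref{Prop:I} applies unchanged and shows that $A\ebar A$ is the annihilator of $M$. Every endomorphism of $M$ preserving the filtration lifts to $E$, and the lift lies in $A$ by the claim.
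\end{proof}

\begin{example}
Let $G=\mu_\rho$ act on $S=\CC[x]$ by scalars. Then $R/(\Delta)=\CC$, and the powers of $z=x$ define a complete flag in $M=\CC[x]/(x^{\rho-1})$. Theorem~\ref{Thm:pseudo} identifies $\Abar$ with the triangular matrices of size $\rho-1$, in agreement with the local computation in \cite[proof of Cor.~3.23]{BFI}. These form all of $\End_\CC(M)$ exactly when $\rho=2$.
\end{example}

\end{document}
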